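\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openproblem}{Open Problem}

\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\ivc}{ivc}
\DeclareMathOperator{\fvs}{fvs}
\DeclareMathOperator{\ifvs}{ifvs}
\DeclareMathOperator{\oct}{oct}
\DeclareMathOperator{\ioct}{ioct}
\newcommand{\ind}{\subseteq_i}
\newcommand{\itau}{\mathrm{i}\tau}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{Short Proofs on the Price of Independence for Vertex Cover,\\ Feedback Vertex Set and Odd Cycle Transversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dabrowski, Johnson, Paesani, Paulusma and Zamaraev studied the graphs $H$ for which, in $H$-free graphs, the minimum size of an independent vertex cover, feedback vertex set or odd cycle transversal is bounded in terms of, or equal to, the minimum size of an unrestricted one. We give short proofs of all six of their classification theorems, relying on no outside results. The main simplification is for odd cycle transversal, where both directions largely reduce to vertex cover. We also match or improve their explicit bounds. In particular, the quadratic bound for vertex cover in bipartite graphs that exclude a star with one subdivided edge becomes a tight linear bound.
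\end{abstract}

\section{Introduction}

A set $S$ of vertices of a graph $G$ is a \emph{vertex cover}, a \emph{feedback vertex set} or an \emph{odd cycle transversal} if $G-S$ is edgeless, a forest or bipartite, respectively. We refer to all three as \emph{transversals} and write $\vc(G)$, $\fvs(G)$ and $\oct(G)$ for their minimum sizes. When $S$ must also be an independent set, the minima are written $\ivc(G)$, $\ifvs(G)$ and $\ioct(G)$, provided that such a set exists. The \emph{price of independence} is the increase caused by this requirement.

The name is due to Camby~\cite{Ca}, who worked with dominating sets. It parallels the price of connectivity, introduced by Cardinal and Levy~\cite{CL} and studied for cycle transversals by Hartinger et al.~\cite{HJMP}. For the three transversals above, the price of independence was examined by Dabrowski, Johnson, Paesani, Paulusma and Zamaraev~\cite{DJPPZ} in \emph{$H$-free} graphs, those with no induced copy of a fixed graph $H$. Their classification consists of Theorems~\ref{t1}--\ref{t6} below. We know of no proof of it other than theirs, and our purpose is to give a simpler one.

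We need some terminology to state the theorems. Let $\tau$ be one of $\vc$, $\fvs$, $\oct$, and let $\itau$ be its independent version. Following~\cite{DJPPZ}, a class on which $\itau$ is defined is \emph{$\itau$-bounded} if its members satisfy $\itau(G)\le f(\tau(G))$ for some function $f$, and \emph{$\itau$-identical} if they satisfy $\itau(G)=\tau(G)$. As usual, $P_n$, $C_n$ and $K_n$ are the $n$-vertex path, cycle and complete graph, and $K_{1,r}$ is the star with $r$ edges. Subdividing one edge of $K_{1,r}$ gives $K_{1,r}^+$. Disjoint unions are written $F+G$ and $sG$. We write $H\subseteq G$ or $H\ind G$ if $H$ is isomorphic to a subgraph or to an induced subgraph of $G$, respectively.

\paragraph{The Price of Independence for Vertex Cover.}
Independent vertex covers exist precisely in bipartite graphs. Let $\cB_H$ consist of the $H$-free bipartite graphs. Section~\ref{s-vc} proves the following.

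\begin{theorem}[\cite{DJPPZ}]\label{t1}
$\cB_H$ is $\ivc$-bounded exactly when $H\ind K_{1,r}+rP_1$ or $H\ind K_{1,r}^+$ for some $r\ge1$.
\end{theorem}

\begin{theorem}[\cite{DJPPZ}]\label{t2}
$\cB_H$ is $\ivc$-identical exactly when $H\ind K_{1,3}^+$ or $H\ind 2P_1+P_3$.
\end{theorem}

\paragraph{The Price of Independence for Feedback Vertex Set.}
Graphs with an independent feedback vertex set are called \emph{near-bipartite}; they are $3$-colourable. Let $\cN_H$ consist of the $H$-free near-bipartite graphs. These are the subject of Section~\ref{s-fvs}.

\begin{theorem}[\cite{DJPPZ}]\label{t3}
$\cN_H$ is $\ifvs$-bounded exactly when $H$ is edgeless, a star or $P_1+P_2$.
\end{theorem}

\begin{theorem}[\cite{DJPPZ}]\label{t4}
For $H\ne K_{1,3}$, the class $\cN_H$ is $\ifvs$-identical exactly when $H\subseteq P_3$.
\end{theorem}

\paragraph{The Price of Independence for Odd Cycle Transversal.}
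The independent odd cycle transversals of a graph are the (possibly empty) colour classes of its $3$-colourings. Let $\cC_H$ consist of the $H$-free $3$-colourable graphs. We treat these in Section~\ref{s-oct}.

\begin{theorem}[\cite{DJPPZ}]\label{t5}
If $H\ind P_4$ or $H\ind K_{1,3}+sP_1$ for some $s\ge0$, then $\cC_H$ is $\ioct$-bounded. If $\cC_H$ is $\ioct$-bounded, then $H\ind K_{1,4}^+$ or $H\ind K_{1,4}+sP_1$ for some $s\ge0$.
\end{theorem}

\begin{theorem}[\cite{DJPPZ}]\label{t6}
For $H\notin\{K_{1,3},K_{1,3}^+,2P_1+P_3\}$, the class $\cC_H$ is $\ioct$-identical exactly when $H\subseteq P_4$ and $H\ne2P_2$.
\end{theorem}

\paragraph{Comparison with the Original Proofs.}
The savings come from four places.
\begin{itemize}
\item The equalities in Theorem~\ref{t6} are obtained in~\cite{DJPPZ} by four separate arguments, which use the decomposition of $P_4$-free graphs, a theorem of Olariu~\cite{Ol} and a long case analysis for $2P_1+P_2$. We derive all four from Theorem~\ref{t2} and one fact: in these graphs, every maximal independent set of size at least four is a colour class of a $3$-colouring.
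\item Joining a graph to an independent set turns examples for vertex cover into examples for odd cycle transversal. This removes two constructions and the analysis of $H$ from the proof of Theorem~\ref{t5}. The same operation identifies $H$ in Theorem~\ref{t3}.
\item One greedy count handles $K_{1,r}^+$-free bipartite graphs. It replaces both the distance argument used for Theorem~\ref{t1} and the structure theorem of Alekseev~\cite{Al} used for Theorem~\ref{t2}.
\item One edge count replaces the two iterative exchange procedures for graphs that exclude a star.
\end{itemize}
We keep several things from~\cite{DJPPZ}: the observations below, the examples in Sections~\ref{s-vc} and~\ref{s-fvs}, the pair of wheels in Section~\ref{s-oct}, the use of complete multipartite structure for $P_1+P_2$, and the elementary restrictions that a forbidden $K_{1,r}$, $K_{1,r}^+$ or $K_{1,r}+sP_1$ puts on neighbourhoods. Other borrowed ideas are credited where they occur.

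\paragraph{Further Notation.}
Graphs are finite and simple, and $H$ has at least one vertex. The open and closed neighbourhoods of a vertex or set $X$ are $N(X)$ and $N[X]$, and $\chi$ is the chromatic number. The \emph{sides} of a bipartite graph are the classes of a fixed bipartition. The \emph{join} $F\vee G$ arises from $F+G$ by adding all edges between $F$ and $G$. Three observations apply to each choice of $\tau$.
\begin{enumerate}
\item[(O1)] Both $\tau$ and $\itau$ are additive over components, so a bound $\itau\le c\tau$ on $H$-free graphs need only be proved for connected ones.
\item[(O2)] If $\itau(G)>\tau(G)$, then each minimum transversal contains two adjacent vertices, so $\tau(G)\ge2$. An $sP_1$-free graph has $\itau(G)\le s-1$, and hence $\itau(G)\le\tau(G)+s-3$ when $s\ge3$.
\item[(O3)] Suppose that $\tau(G_n)$ is bounded and $\itau(G_n)\to\infty$. If the $H$-free class is $\itau$-bounded, then $H\ind G_n$ for all large $n$. Likewise, if the class is $\itau$-identical, then $H\ind G$ whenever $\itau(G)>\tau(G)$.
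\end{enumerate}

\section{Vertex Cover}\label{s-vc}

We will often use that either side of a bipartite graph is an independent vertex cover. Our first lemma is the greedy count.

\begin{lemma}\label{l-grow}
For $r\ge3$, every $K_{1,r}^+$-free bipartite graph $G$ satisfies $\ivc(G)\le\frac{r-1}{2}\vc(G)$.
\end{lemma}

\begin{proof}
By (O1), assume that $G$ is connected. Let $A,B$ be its sides and $S$ a minimum vertex cover. We are done if $S$ contains a side, so assume that it does not.

Start with the non-empty set $Z=B\setminus S$, for which $N(Z)\subseteq S\cap A$. While $Z\ne B$, connectivity provides a path $zab$ with $z\in Z$ and $b\in B\setminus Z$; add $b$ to $Z$. This enlarges $N(Z)$ by at most $r-2$ vertices, because $r-1$ vertices of $N(b)\setminus N(z)$ would induce $K_{1,r}^+$ with $b,a,z$. After $|S\cap B|$ steps we have $Z=B$ and $N(Z)=A$. Hence
\[
|A|\le|S\cap A|+(r-2)|S\cap B|.
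\]
Adding the symmetric inequality gives $2\ivc(G)\le|A|+|B|\le(r-1)|S|$.
\end{proof}

\begin{lemma}\label{l-hole}
Let $r,s\ge1$ and let $G$ be a $(K_{1,r}+sP_1)$-free bipartite graph. If some independent set $X$ has at least $r+s-1$ vertices on each side, then all degrees in $G$ are less than $r$.
\end{lemma}

\begin{proof}
Let $A,B$ be the sides and let $v\in A$, say. Then $v$ has fewer than $r$ neighbours in $X\cap B$: otherwise $v\notin X$, and $s$ vertices of $X\cap A$ complete an induced $K_{1,r}+sP_1$. So $v$ has $s$ non-neighbours in $B$, and therefore it cannot have $r$ neighbours in $B$.
\end{proof}

Let $D_n$ be the tree with two adjacent \emph{centres} and $n\ge1$ leaves at each centre. Let $D_n'$ arise from it by subdividing the central edge twice. We have $\vc(D_n)=2$ and $\vc(D_n')=3$. The only independent vertex covers of a connected bipartite graph are its sides, so $\ivc(D_n)=n+1$ and $\ivc(D_n')=n+2$. Note that deleting a vertex of $D_2$ leaves $K_{1,3}^+$ or $2P_1+P_3$.

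\begin{lemma}\label{l-trees}
If $H\ind D_n$ and $H\ind D_n'$, then $H=K_{1,r}+sP_1$ with $r,s\ge0$, or $H=K_{1,r}^+$ with $r\ge1$.
\end{lemma}

\begin{proof}
We argue as in~\cite{DJPPZ}. If $H$ omits a centre of $D_n$, it is a star together with isolated vertices. Otherwise some centre has degree at most $2$ in $H$, since $D_n'$ has no adjacent vertices of degree at least $3$. Then $H$ is a star or some $K_{1,r}^+$.
\end{proof}

Here and in later sections, an asterisk marks a bound that we show to be attained.

\begin{theorem}\label{t-vc}
Theorems~\ref{t1} and~\ref{t2} hold. Moreover, every $G\in\cB_H$ satisfies:
\begin{enumerate}
\item[(1)*] $\ivc(G)\le\frac{r-1}{2}\vc(G)$ if $H\in\{K_{1,r},K_{1,r}^+\}$ with $r\ge3$;
\item[(2)*] $\ivc(G)\le\vc(G)+s-2$ if $H=sP_1+P_3$ with $s\ge2$;
\item[(3)\phantom{*}] $\ivc(G)\le\max\{\frac{r-1}{2}\vc(G),\,\vc(G)+r+s-3\}$ if $H=K_{1,r}+sP_1$ with $r\ge3$, $s\ge1$;
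\item[(4)\phantom{*}] $\ivc(G)\le\vc(G)+s-3$ if $H=sP_1$ with $s\ge3$.
\end{enumerate}
Bound (2) also holds for $H=sP_1+P_2$, and (3) is attained when $s=1$.
\end{theorem}

\begin{proof}
Bound (1) follows from Lemma~\ref{l-grow}, and (4) from (O2).

\step{(2) and (3).}
Let $A,B$ be the sides of $G$ and $S$ a minimum vertex cover. Assume that $d=\ivc(G)-\vc(G)$ is positive. Each side has at least $|S|+d$ vertices, and $S$ meets both sides by (O2). Thus
\[
|A\setminus S|\ge d+1\qquad\text{and}\qquad|B\setminus S|\ge d+1.
\]
If (2) fails, then $|B\setminus S|\ge s$, so no vertex of $S\cap B$ has two neighbours in $A\setminus S$. But then $(S\cap A)\cup N(S\cap B)$ is an independent vertex cover of size at most $|S|$, a contradiction. This also covers $sP_1+P_2\ind sP_1+P_3$. For (3), if $d\ge r+s-2$, then Lemma~\ref{l-hole} with $X=V(G)\setminus S$ shows that $G$ is $K_{1,r}$-free, and (1) applies.

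Equality holds for $D_{r-2}$ in (1), for $D_{s-1}$ in (2), and for $D_{r-1}$ in (3) with $s=1$.

\step{Theorem~\ref{t1}.}
Sufficiency follows from (1) and (3), and necessity from (O3) and Lemma~\ref{l-trees}.

\step{Theorem~\ref{t2}.}
Sufficiency is (1) with $r=3$ and (2) with $s=2$. If $\cB_H$ is $\ivc$-identical, then $H\ind D_2$ by (O3) and $H\ne D_2$ by Theorem~\ref{t1}. So $H\ind K_{1,3}^+$ or $H\ind2P_1+P_3$.
\end{proof}

\section{Feedback Vertex Set}\label{s-fvs}

Both lemmas in this section will be used again for odd cycle transversals. A smallest independent transversal is an inclusion-minimal transversal, as its subsets are independent too. This lets us use the familiar private cycles of a minimal transversal (see, for example,~\cite{BG,DHKLM}).

\begin{lemma}\label{l-cycles}
If $T$ is an inclusion-minimal feedback vertex set or odd cycle transversal of a connected graph $G$, then $|T|\le|E(G)|-|V(G)|+1$.
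\end{lemma}

\begin{proof}
By minimality, each $v\in T$ lies on a cycle $Q_v$ that avoids $T\setminus\{v\}$. Choose an edge $e_v$ of $Q_v$ incident with $v$; it lies on no $Q_u$ with $u\ne v$. Delete these $|T|$ edges one at a time. Each lies on a cycle when it is deleted, so the graph stays connected and keeps at least $|V(G)|-1$ edges.
\end{proof}

\begin{lemma}\label{l-join}
Suppose that $\cN_H$ is $\ifvs$-bounded or $\cC_H$ is $\ioct$-bounded. If $H\ind F\vee nP_1$ for a graph $F$, then $H$ is edgeless, $H$ is a star, or $H\ind F$.
\end{lemma}

\begin{proof}
Form $G_m$ from an edge $uv$ by attaching $m$ otherwise disjoint $5$-cycles at $u$ and another $m$ at $v$. This graph is near-bipartite and has $\oct(G_m)\le\fvs(G_m)\le2$. An independent set omits $u$ or $v$, so $\ifvs(G_m)\ge\ioct(G_m)\ge m$. By (O3), $H\ind G_m$ for some $m$, so $H$ has no cycle of length $3$ or $4$.

If a copy of $H$ in $F\vee nP_1$ lies within $F$ or within $nP_1$, we are done. Otherwise $H$ is a join of two graphs. Both are edgeless, as $H$ has no triangle, and one is a single vertex, as $H$ has no $4$-cycle. So $H$ is a star.
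\end{proof}

\begin{theorem}\label{t-fvs}
Theorems~\ref{t3} and~\ref{t4} hold. Moreover, every $G\in\cN_H$ satisfies:
\begin{enumerate}
\item[(1)\phantom{*}] $\ifvs(G)\le(2r-3)\fvs(G)$ if $H=K_{1,r}$ with $r\ge2$;
\item[(2)*] $\ifvs(G)=\fvs(G)$ if $H=P_1+P_2$;
\item[(3)\phantom{*}] $\ifvs(G)\le\fvs(G)+s-3$ if $H=sP_1$ with $s\ge3$.
\end{enumerate}
Bound (3) is attained when $s=4$.
\end{theorem}

\begin{proof}
Bound (3) is (O2).

\step{(1).}
Assume that $G$ is connected, and let $S$ be a minimum feedback vertex set. In a $3$-colouring, a vertex has at most $r-1$ neighbours of each other colour. So at most $(2r-2)|S|$ edges meet $S$. The forest $G-S$ has at most $|V(G)|-|S|-1$ edges. Lemma~\ref{l-cycles} now gives $\ifvs(G)\le(2r-3)|S|$.

\step{(2).}
Non-adjacency is transitive in $G$, so $G$ is complete multipartite. Assume that it has at least two parts, and let $A$ be a largest one. Every induced forest is edgeless or a star, so it has at most $|A|+1$ vertices. Neither $K_4$ nor $K_{2,2,2}$ is near-bipartite, so there are at most three parts, and if there are three, the smallest is a single vertex. Take $v$ in a smallest part other than $A$. Then $A\cup\{v\}$ induces a largest forest, and the remaining vertices are independent.

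\step{Theorem~\ref{t3}.}
Sufficiency follows from (1)--(3). For necessity, let $F\in\{P_4,2P_2\}$. The graph $F\vee nP_1$ is near-bipartite, and $V(F)$ is a feedback vertex set of size $4$. An independent feedback vertex set omits two vertices of $F$. To meet all $4$-cycles, it must therefore contain at least $n-1$ vertices of $nP_1$. By (O3) and Lemma~\ref{l-join}, $H$ is edgeless, a star, or an induced subgraph of both $P_4$ and $2P_2$. In the last case $H\ind P_1+P_2$, as required.

\step{Theorem~\ref{t4}.}
A subgraph of $P_3$ is an induced subgraph of $P_3$, $P_1+P_2$ or $3P_1$, so (1)--(3) give sufficiency.

For necessity, take a path $x_1x_2x_3x_4x_5$ and an edge $uv$, and join both $u$ and $v$ to $x_1,x_3,x_5$. Both $\{u,v\}$ and $\{x_1,x_3,x_5\}$ are feedback vertex sets of the resulting graph $G$. An independent feedback vertex set that avoids $u$ and $v$ contains $x_1,x_3,x_5$. One that contains $u$, say, avoids $v,x_1,x_3,x_5$, and so contains $x_2$ and $x_4$. Hence $\ifvs(G)=3>\fvs(G)$. The cliques $\{x_1,x_2\}$, $\{u,v,x_3\}$ and $\{x_4,x_5\}$ cover $G$, so $G$ is $4P_1$-free and attains (3) for $s=4$. If $\cN_H$ is $\ifvs$-identical, then $H$ is $4P_1$-free by (O3). Theorem~\ref{t3} then leaves only $K_{1,3}$ and the subgraphs of $P_3$.
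\end{proof}

\section{Odd Cycle Transversal}\label{s-oct}

Call a partition $(S,X,Y)$ of $V(G)$ \emph{optimal} if $X$ and $Y$ are independent and $|S|=\oct(G)$. The next lemma reduces our problem to vertex cover once we have a colour class that contains all or most of $X$. Its first inequality is also used in~\cite[Lemma~19]{DJPPZ}.

\begin{lemma}\label{l-transfer}
If $(S,X,Y)$ is an optimal partition and $A$ is an independent odd cycle transversal of $G$, then
\[
\ioct(G)\le\ivc(G-A)\qquad\text{and}\qquad\vc(G-A)\le\oct(G)+|X\setminus A|.
\]
\end{lemma}

\begin{proof}
If $I$ is an independent vertex cover of $G-A$, then $I$, $A$ and the remaining vertices form a $3$-colouring of $G$. Since $Y$ is independent, $(S\cup X)\setminus A$ is a vertex cover of $G-A$.
\end{proof}

The following two lemmas supply the colour class. In the first, the cases $P_4$ and $P_1+P_3$ reflect known structure theorems~\cite{CLS,Ol}, but what we need can be checked directly.

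\begin{lemma}\label{l-max}
Let $H\in\{4P_1,\,2P_1+P_2,\,P_4,\,P_1+P_3\}$ and $G\in\cC_H$. If $A$ is a maximal independent set of $G$ with $|A|\ge4$, then $G-A$ is bipartite.
\end{lemma}

\begin{proof}
For $H=4P_1$ there is no such set.

\step{Case 1. $H=2P_1+P_2$.}
Two vertices of $A$ lie in the same class $C$ of a $3$-colouring. They are isolated in $G[A\cup C]$, so this graph has no edge. By maximality, $C\subseteq A$.

\step{Case 2. $H=P_4$.}
A shortest odd cycle in $G-A$ would be induced, hence a triangle. Its three vertices have non-empty neighbourhoods in $A$. These are pairwise nested, since two incomparable ones give an induced $P_4$. So the triangle has a common neighbour, which contradicts $3$-colourability.

\step{Case 3. $H=P_1+P_3$.}
Let $W$ be the set of vertices adjacent to all of $A$, and let $U=V(G)\setminus W$, so $A\subseteq U$. No vertex has two neighbours and a non-neighbour in $A$. By maximality, therefore, $|N[u]\cap A|=1$ for every $u\in U$. As $|A|\ge4$, the closed neighbourhoods of any three vertices of $U$ miss a common vertex of $A$. So $G[U]$ is $P_3$-free, that is, a disjoint union of cliques, and each of these meets $A$. Moreover, each $u\in U$ is adjacent to each $w\in W$, for otherwise $u$, $w$ and two vertices of $A\setminus N[u]$ induce $H$. Thus $\chi(G)=\chi(G[W])+\chi(G[U])$, and deleting $A$ lowers the last term by one.
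\end{proof}

\begin{lemma}\label{l-star}
Let $r\ge2$, $s\ge1$ and $t=r+s-2$. If a $(K_{1,r}+sP_1)$-free $3$-colourable graph $G$ contains an induced $K_{1,r}$, then it has an independent odd cycle transversal $A$ with
\[
\vc(G-A)\le\max\{\oct(G)+2t,\ r^2+s-2\}.
\]
\end{lemma}

\begin{proof}
Let $V_1,V_2,V_3$ be the classes of a $3$-colouring. Since $V_j$ is a vertex cover of $G-V_i$ for $j\ne i$, we may assume that every class is larger than the stated maximum. Call a pair of classes \emph{dense} if it induces a graph with a vertex of degree at least $r$.

As in~\cite[Lemma~19]{DJPPZ}, we first find two dense pairs. Let $K$ induce $K_{1,r}$. Fewer than $s$ vertices of $V_i$ lie outside $N[K]$, so at least $r^2>(r+1)(r-1)$ lie inside. Hence some $v\in K$ has $|N[v]\cap V_i|\ge r$, and $v\notin V_i$ because $r\ge2$. So each class belongs to a dense pair, and we may assume that $\{V_1,V_2\}$ and $\{V_1,V_3\}$ are dense.

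Let $(S,X,Y)$ be optimal. Since $|V_1\setminus S|>2t$, we may assume that $|X\cap V_1|>t$. Lemma~\ref{l-hole}, applied to the two dense pairs, gives $|X\cap V_2|\le t$ and $|X\cap V_3|\le t$. Now apply Lemma~\ref{l-transfer} with $A=V_1$.
\end{proof}

\begin{theorem}\label{t-oct}
Theorems~\ref{t5} and~\ref{t6} hold. Moreover, every $G\in\cC_H$ satisfies:
\begin{enumerate}
\item[(1)*] $\ioct(G)=\oct(G)$ if $H\subseteq P_4$ and $H\ne2P_2$;
\item[(2)\phantom{*}] $\ioct(G)\le3\oct(G)$ if $H=K_{1,3}$;
\item[(3)\phantom{*}] $\ioct(G)\le\oct(G)+3s-2$ if $H\in\{sP_1+P_2,\,sP_1+P_3\}$ with $s\ge2$;
\item[(4)\phantom{*}] $\ioct(G)\le\max\{3\oct(G),\,\oct(G)+3s+4\}$ if $H=K_{1,3}+sP_1$ with $s\ge1$;
\item[(5)\phantom{*}] $\ioct(G)\le\oct(G)+s-3$ if $H=sP_1$ with $s\ge3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Bound (5) is (O2). For (1)--(4), let $(S,X,Y)$ be an optimal partition with $|X|\ge|Y|$, and put $k=|S|$. We may assume that $\ioct(G)>k$. Then $S$ contains two adjacent vertices and $k\ge2$.

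\step{(1).}
Every such $H$ is an induced subgraph of one of the four graphs in Lemma~\ref{l-max}, and each of these is an induced subgraph of $K_{1,3}^+$ or $2P_1+P_3$. All classes of a $3$-colouring have more than $k$ vertices, so $|X|+|Y|\ge3(k+1)-k\ge7$ and $|X|\ge4$. Extend $X$ to a maximal independent set $A$. Then $G-A$ is bipartite by Lemma~\ref{l-max}. Lemma~\ref{l-transfer} and Theorem~\ref{t2} give the contradiction
\[
\ioct(G)\le\ivc(G-A)=\vc(G-A)\le k.
\]

\step{(2).}
By (O1), assume that $G$ is connected. A vertex has at most two neighbours in any independent set, so degrees are at most $4$ in $G$ and at most $2$ in $G-S$. Hence $G-S$ has at most $|V(G)|-k$ edges. At most $4k-1$ edges meet $S$, since one lies inside $S$. Lemma~\ref{l-cycles} gives $\ioct(G)\le3k$.

\step{(3) and (4).}
It suffices to take $H=K_{1,r}+sP_1$ with $r=2$ and $r=3$, respectively. If $G$ is $K_{1,r}$-free, use (1) or (2). Otherwise, take $A$ from Lemma~\ref{l-star} and recall that $\ioct(G)\le\ivc(G-A)$. For $r=2$ we have $\vc(G-A)\le k+2s$, and Theorem~\ref{t-vc}(2) gives $\ivc(G-A)\le k+3s-2$. For $r=3$ we have $\vc(G-A)\le\max\{k+2s+2,\,s+7\}\le k+2s+4$, and Theorem~\ref{t-vc}(3) gives $\ivc(G-A)\le k+3s+4$.

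\step{Theorem~\ref{t5}.}
The first assertion follows from (1), (2) and (4). Now suppose that $\cC_H$ is $\ioct$-bounded, and let $F\in\{D_n,D_n'\}$. The graph $F\vee nP_1$ is $3$-colourable, and $\oct(F\vee nP_1)\le\vc(F)\le3$. A set meeting all its triangles contains either all of $nP_1$ or a vertex cover of $F$. So $\ioct(F\vee nP_1)\ge\min\{n,\ivc(F)\}=n$. By (O3) and Lemmas~\ref{l-join} and~\ref{l-trees}, $H$ has the form $K_{1,r}+sP_1$ or $K_{1,r}^+$.

It remains to show that $r\le4$. Let $M_n$ have vertices $(i,c)$ for $1\le i\le n$ and $c\in\{1,2,3\}$, and call $i$ the \emph{layer} of $(i,c)$. For all $c\ne c'$, join $(1,c)$ to $(1,c')$, and join $(i,c)$ to $(i+1,c')$ for $i<n$. (This is a generalised Mycielski graph, or cone, over $K_3$ without its apex; see~\cite{Ta}.) Deleting the first layer leaves a bipartite graph, so $\oct(M_n)\le3$. The second coordinate is a $3$-colouring. In any $3$-colouring the first layer uses all three colours, and if layer $i$ does so, then $(i+1,c)$ must copy the colour of $(i,c)$. Hence $\ioct(M_n)=n$, and $H\ind M_n$ for large $n$ by (O3). All degrees in $M_n$ are at most $4$, so $r\le4$.

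\step{Theorem~\ref{t6}.}
Sufficiency is (1). Suppose that $\cC_H$ is $\ioct$-identical. By Theorem~\ref{t5}, $H$ is a $2P_2$-free forest other than $D_2$. Let $G$ consist of two copies of the wheel $C_4\vee P_1$ and an edge between their hubs. This graph is $3$-colourable, and the hubs form an odd cycle transversal. An independent odd cycle transversal omits a hub, so it needs two vertices of that wheel and one of the other. Thus $H\ind G$ by (O3).

An induced forest in the wheel lies in an induced $P_3$, which can be centred at the hub if the forest contains the hub. So $H\ind D_2$ if $H$ uses both hubs, and $H\ind2P_3$ otherwise. As $H$ is $2P_2$-free and $H\ne D_2$, we get $H\ind K_{1,3}^+$ or $H\ind2P_1+P_3$. These two graphs are themselves excluded. Hence $H$ is a forest on at most four vertices other than $K_{1,3}$ and $2P_2$, and in particular $H\subseteq P_4$.
\end{proof}

\section{Conclusions}

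Theorems~\ref{t-vc}, \ref{t-fvs} and~\ref{t-oct} recover the classification of~\cite{DJPPZ} together with the explicit bounds listed in Theorems~12, 16 and~25 of that paper. The table shows the bounds that have changed, with $k=\tau(G)\ge1$. The others are the same.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llll}
\hline
 & $H$ & bound stated in~\cite{DJPPZ} & bound proved here\\
\hline
$\ivc$ & $K_{1,3}+sP_1$, $s\ge2$ & $k+3s+2$ & $k+s$\\
 & $K_{1,r}$, $r\ge4$ & $(r-1)k-1$ & $(r-1)k/2$\\
 & $K_{1,r}+sP_1$, $r\ge4$, $s\ge1$ & $rk+rs$ & $\max\{(r-1)k/2,\,k+r+s-3\}$\\
 & $K_{1,r}^+$, $r\ge4$ & $(r-1)k^2$ & $(r-1)k/2$\\
$\ifvs$ & $K_{1,r}$, $r\ge3$ & $(r-1)(2r-3)k$ & $(2r-3)k$\\
$\ioct$ & $sP_1+P_2$, $s\ge3$ & $k+3s-1$ & $k+3s-2$\\
 & $sP_1+P_3$, $s\ge2$ & $2k+6s$ & $k+3s-2$\\
 & $K_{1,3}+sP_1$, $s\ge1$ & $3k+9s+3$ & $\max\{3k,\,k+3s+4\}$\\
\hline
\end{tabular}
\end{center}

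For $K_{1,r}$-free bipartite graphs, the argument in~\cite{DJPPZ} actually yields $rk/2-1$ when $k\ge2$. Our bound implies this as well.

Lemmas~\ref{l-transfer} and~\ref{l-star} and Theorem~\ref{t1} also show, for $r\ge2$ and $s\ge1$, that $\cC_{K_{1,r}+sP_1}$ is $\ioct$-bounded whenever $\cC_{K_{1,r}}$ is. So we recover the reduction in~\cite{DJPPZ} of the gap in Theorem~\ref{t5} to the graphs $K_{1,4}$, $K_{1,3}^+$ and $K_{1,4}^+$.

We have not treated these cases here, nor those excluded from Theorems~\ref{t4} and~\ref{t6}. However, Theorem~\ref{t2} applies to all three graphs excluded from Theorem~\ref{t6}. By Lemma~\ref{l-transfer}, Open Problem~3 of~\cite{DJPPZ} can therefore be recast as follows.

\begin{openproblem}
Let $H$ be $K_{1,3}$, $K_{1,3}^+$ or $2P_1+P_3$. Does every $G\in\cC_H$ have an optimal partition $(S,X,Y)$ and a $3$-colouring in which $X$ is monochromatic?
\end{openproblem}

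\begin{thebibliography}{10}

\bibitem{Al}
V.~E. Alekseev. Polynomial algorithm for finding the largest independent sets in graphs without forks. \emph{Discrete Applied Mathematics}, 135:3--16, 2004.

\bibitem{BG}
A.~Becker and D.~Geiger. Approximation algorithms for the loop cutset problem. \emph{Proceedings of UAI 1994}. arXiv:1302.6787.

\bibitem{Ca}
E.~Camby. Price of independence for the dominating set problem. Manuscript, 2017. Cited after~\cite{DJPPZ}.

\bibitem{CL}
J.~Cardinal and E.~Levy. Connected vertex covers in dense graphs. \emph{Theoretical Computer Science}, 411:2581--2590, 2010.

\bibitem{CLS}
D.~G. Corneil, H.~Lerchs and L.~Stewart Burlingham. Complement reducible graphs. \emph{Discrete Applied Mathematics}, 3:163--174, 1981.

\bibitem{DJPPZ}
K.~K. Dabrowski, M.~Johnson, G.~Paesani, D.~Paulusma and V.~Zamaraev. On the price of independence for vertex cover, feedback vertex set and odd cycle transversal. \emph{European Journal of Combinatorics}, 117:103821, 2024. Our numbering and comparisons refer to arXiv:1910.05254.

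\bibitem{DHKLM}
L.~Dublois, T.~Hanaka, M.~Khosravian Ghadikolaei, M.~Lampis and N.~Melissinos. (In)approximability of maximum minimal FVS. arXiv:2009.09971, 2020.

\bibitem{HJMP}
T.~R. Hartinger, M.~Johnson, M.~Milani\v{c} and D.~Paulusma. The price of connectivity for cycle transversals. \emph{European Journal of Combinatorics}, 58:203--224, 2016.

\bibitem{Ol}
S.~Olariu. Paw-free graphs. \emph{Information Processing Letters}, 28:53--54, 1988.

\bibitem{Ta}
C.~Tardif. Fractional chromatic numbers of cones over graphs. \emph{Journal of Graph Theory}, 38:87--94, 2001.

\end{thebibliography}

\end{document}
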